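\documentclass{article}

\usepackage{hyperref}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bV}{{\bf V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Counting its and bits in topological field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews showed that every map in sutured quadrangulated field theory, a combinatorial model for the sutured Floer homology of a surface times a circle, is a composition of digital creation and annihilation operators. We find the shortest such composition: the least numbers of the four kinds of operator are four Betti numbers, and they are attained simultaneously. When both quadrangulations are prescribed, we find the exact worst-case length. We then classify the linear maps which occur between any two occupied surfaces, and show that deciding whether a given composition occurs in the theory is NP-complete.
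\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Its and bits, counted}

In this paper we determine which linear maps occur in \emph{sutured quadrangulated field theory} (SQFT), and how many elementary operations are needed to build them.

SQFT was introduced by Mathews \cite{M}. It assigns a $\Z_2$-vector space $\V(\Sigma,V)$ to each \emph{occupied surface}, which is an oriented surface $\Sigma$ with vertices $V=V_+\sqcup V_-$ of alternating signs on its boundary. A quadrangulation with $m$ squares identifies this space with $\bV^{\otimes m}$, where $\bV$ has basis $\0,\1$. A \emph{decorated morphism} $(\Sigma,V)\To(\Sigma',V')$ may be taken to be an inclusion of $\Sigma$ in the interior of $\Sigma'$, together with sutures on the complement, and it induces a linear map.

The main theorem of \cite{M} says that this map is a composition of digital creation and annihilation operators. It leaves open how many operators are needed, and which compositions occur.

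The sutures divide the complement into surfaces $R_+$ and $R_-$. Put
\[
h_i^\pm=\dim H_i(R_\pm,V'_\pm;\Z_2).
\]
In particular, $h_0^\pm$ counts the components of $R_\pm$ which miss $\partial\Sigma'$. Our first theorem is an optimal form of the structure theorem of \cite{M}.

\begin{thm}
\label{thm:shortest}
Let $\D\neq0$ be the map of a decorated morphism $(\Sigma,V)\To(\Sigma',V')$. For every quadrangulation of $(\Sigma,V)$ there is a quadrangulation of $(\Sigma',V')$ for which $\D$ consists of
\begin{center}
$h_0^+$ $\0$-annihilations and $h_0^-$ $\1$-annihilations, followed by $h_1^+$ $\0$-creations and $h_1^-$ $\1$-creations.
\end{center}
Whatever quadrangulations are used, every factorisation of $\D$ into digital operators contains at least this many operators of each of the four kinds.
\end{thm}

Here, as in \cite{M}, the quadrangulation of the target is chosen to suit the morphism. If it is prescribed, more operators may be needed, and we find the worst case.

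\begin{thm}
\label{thm:worst}
With any quadrangulations, a nonzero SQFT map $\bV^{\otimes m}\To\bV^{\otimes n}$ is a composition of at most
\[
m+n+2\lfloor n/2\rfloor
\]
digital operators. For all $m,n\geq0$ there is a map between quadrangulated discs which needs this many.
\end{thm}

The converse of Mathews's theorem is false. The nonzero compositions of digital operators turn out to be exactly the operators $[L]$ which linear relations $L$ induce on exterior algebras, and only some relations come from surfaces. We identify them. As a map to a disconnected target is a tensor product of maps to the components, it is enough to treat connected targets.

\begin{thm}
\label{thm:classification}
Let $(\Sigma,V)$ and $(\Sigma',V')$ be any occupied surfaces with $\Sigma'$ connected. A nonzero linear map $\V(\Sigma,V)\To\V(\Sigma',V')$ is induced by a decorated morphism if and only if it equals $[L]$ for a linear relation $L\subset H_1(\Sigma,V_-)\oplus H_1(\Sigma',V'_-)$ which is compatible with some wiring.
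\end{thm}

A \emph{wiring} is a pairing of boundary edges together with a partition of the vertices. Compatibility is a condition of linear algebra: three subspaces and one bilinear form must agree, and one inequality must hold. The definitions are in section \ref{sec:classification}.

For the annihilation part of theorem \ref{thm:shortest} there is a simpler answer. A composition of annihilations occurs there precisely when it is described by two directed graphs with orthogonal incidence matrices (theorem \ref{thm:graphs}).

Both criteria involve a finite search, and our last theorem explains why. Call a linear map $\bV^{\otimes m}\To\bV^{\otimes n}$ an \emph{SQFT map} if it is induced by some decorated morphism between some quadrangulated surfaces.

\begin{thm}
\label{thm:NP}
It is NP-complete to decide whether a given composition of digital operators is an SQFT map.
\end{thm}

By \cite[theorem 1.2]{M}, the sutured Floer homology of the manifolds $(\Sigma\times S^1,F\times S^1)$, with the gluing maps of Honda--Kazez--Mati\'c \cite{HKM}, is an SQFT. So all these theorems apply to it. For instance:

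\begin{cor}
A nonzero map $SFH(\Sigma\times S^1,F\times S^1)\To SFH(\Sigma'\times S^1,F'\times S^1)$ over $\Z_2$, induced by a surface inclusion with sutures on the complement, has shortest digital factorisation of length $h_0^++h_0^-+h_1^++h_1^-$. It is injective if and only if $h_0^+=h_0^-=0$, and surjective if and only if $h_1^+=h_1^-=0$.
\end{cor}

We work over $\Z_2$ throughout, as does \cite{M}, and make no claims about integer or twisted coefficients.

\subsection{Digital creation and annihilation}
\label{sec:digital}

We recall the operators. The \emph{creations} $\bV^{\otimes n}\To\bV^{\otimes(n+1)}$ are
\[
a^*_\0(x)=x\otimes\0,\qquad a^*_\1(x)=x\otimes\1.
\]
An \emph{annihilation} $\bV^{\otimes(n+1)}\To\bV^{\otimes n}$ depends on a tensor factor $j$ and a set $I$ of other factors. On a string of digits whose $j$th digit is $\1$, the operator $a_\1$ deletes that digit. If the $j$th digit is $\0$, it deletes that digit and sums over all ways of changing a single $\1$ in a factor of $I$ to a $\0$. The operator $a_\0$ is defined in the same way with $\0$ and $\1$ exchanged. These are the \emph{general} digital annihilation operators of \cite{M}.

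The squares of a quadrangulation have no preferred order, so tensor factors may be renumbered at no cost. We call a composition of digital operators a \emph{word}.

\subsection{An illustration}

Take a connected graph on the sphere with $m\geq1$ edges, $v$ vertices and $f$ faces. Put a small square on each edge, with its negative corners on the edge. Draw sutures on the complement of the squares so that there is a negative disc around each vertex and a positive disc in each face. Finally, remove a small disc around one point of a suture.

This gives a decorated morphism from $m$ squares to a disc with two vertices, and hence a map $\bV^{\otimes m}\To\Z_2$. It sends a string to $1$ precisely when the edges labelled $\1$ form a spanning tree. Theorem \ref{thm:shortest} writes it using $v-1$ operators $a_\1$, which contract edges, and $f-1$ operators $a_\0$, which delete edges. That these numbers sum to $m$ is Euler's formula.

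The map $\bV^{\otimes7}\To\Z_2$ which detects the non-collinear triples of the Fano plane is also a composition of annihilations. We shall see in section \ref{sec:graphs} that it is not an SQFT map.

\subsection{Earlier work}

The underlying TQFT is due to Honda--Kazez--Mati\'c \cite{HKM}. Mathews described its contact elements for discs in \cite{M09}, and for certain annuli and punctured tori in \cite{M11}. The factorisation in \cite{M} creates a tensor factor for every square of the complement, and is usually far from shortest. The sequel \cite{M14} constructs the theory with twisted coefficients. We know of no earlier result on the length of factorisations, or on the converse.

The description of the theory by exterior algebras is due to Fink \cite{F}, who also wrote gluing maps in terms of pushforwards and interior products. Proposition \ref{prop:exterior} restates his description in the language of relations; we include a proof for completeness. The action of linear relations on exterior algebras, including lemma \ref{lem:composition}, is also known; see Neretin \cite{N}.

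The annihilations in theorem \ref{thm:shortest} are an algebraic form of the slack square collapses of \cite{M}, and they follow a tree--cotree decomposition in the sense of \cite{Ep}. Building a surface out of a pair of graphs, as we do in sections \ref{sec:classification} and \ref{sec:recognition}, goes back to Edmonds \cite{Ed}. Abrams and Slilaty \cite{AS} characterise embeddability in pseudosurfaces by homological conditions on such pairs.

\subsection{Structure of this paper}

Section \ref{sec:relations} is linear algebra: it identifies words with linear relations and bounds their lengths. Section \ref{sec:homology} computes the relation of a decorated morphism. In section \ref{sec:shortest} we prove theorems \ref{thm:shortest} and \ref{thm:worst}, in section \ref{sec:classification} theorem \ref{thm:classification}, and in section \ref{sec:recognition} the criterion by graphs and theorem \ref{thm:NP}.

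\section{Linear relations and digital operators}
\label{sec:relations}

\subsection{Definitions}

Vector spaces are finite-dimensional over $\Z_2$. For a subspace $U\subset E$, let $\det U\in\Lambda E$ be the wedge product of a basis of $U$. It does not depend on the basis.

\begin{defn}
A \emph{relation} from $E$ to $E'$ is a subspace $L\subset E\oplus E'$. Its projections to $E$ and $E'$ are $\dom L$ and $\im L$, and its intersections with $E$ and $E'$ are $\ker L$ and $\ind L$. The \emph{type} of $L$ is the pair $(\ker L,\dom L)$.
\end{defn}

Write $B=\ker L$, $Z=\dom L$ and $W=\ind L$. Then $L$ induces an isomorphism $Z/B\cong\im L/W$. We define $[L]$ to be the composite
\[
\Lambda E\To\Lambda Z\To\Lambda(Z/B)\cong\Lambda(\im L/W)\To\Lambda E'.
\]
The first map is contraction with $\det Z^\perp\in\Lambda E^*$, and the last is $\xi\mapsto\xi\wedge\det W$. The first two maps are surjective and the last is injective, so $[L]$ has rank $2^r$, where $r=\dim Z/B$. Writing $L(U)=\{y:(x,y)\in L\text{ for some }x\in U\}$, we have
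\begin{equation}
\label{eq:det}
[L]\det U=\begin{cases}\det L(U)&\text{if }U+Z=E\text{ and }U\cap B=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

The operator $[L]$ determines $L$, because $(x,y)\in L$ if and only if $[L](x\wedge\xi)=y\wedge[L]\xi$ for all $\xi$. The forward implication is immediate from the definition. For the reverse, let $\xi$ be the product of all but one of the basis vectors of a complement to $Z$; varying the omitted vector shows that $x\in Z$. Subtracting an element of $L$, we may then assume $x=0$, so that $y\wedge\det W=0$ and $y\in W$. We may therefore speak of the type of $[L]$.

\begin{lem}
\label{lem:composition}
Let $L\subset E\oplus E'$ and $L'\subset E'\oplus E''$ be relations, with composite $L'L$. If $\im L+\dom L'=E'$ and $\ind L\cap\ker L'=0$, then $[L'][L]=[L'L]$. Otherwise $[L'][L]=0$.
\end{lem}

\begin{proof}
Let $L'$ have type $(B',Z')$. By \eqref{eq:det}, $[L'][L]\det U$ equals $\det L'(L(U))$ if
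\[
U+Z=E,\qquad L(U)+Z'=E',\qquad U\cap B=0,\qquad L(U)\cap B'=0,
\]
and is zero otherwise. As $\ind L\subset L(U)\subset\im L$, these conditions can only hold under the two hypotheses, which we now assume.

The first two conditions are then together equivalent to $U+\dom(L'L)=E$. Indeed, both statements say that $U+Z=E$, and that each element of $L$ is the sum of one with first entry in $U$ and one with second entry in $Z'$. The last two conditions are together equivalent to $U\cap\ker(L'L)=0$, since both statements say that $L\cap(U\oplus B')=0$. As the vectors $\det U$ span $\Lambda E$, the result follows from \eqref{eq:det}.
\end{proof}

\subsection{Words as relations}

Identify $\bV^{\otimes n}$ with $\Lambda\Z_2^n$, sending a string to the product of the basis vectors $e_i$ at which it has a $\1$. Each digital operator is then the operator of a relation:
\begin{itemize}
\item for $a_\0$, the graph of the linear map which sends $e_j$ to $\sum_{i\in I}e_i$ and fixes the other $e_i$;
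\item for $a_\1$, the graph of the map forgetting $x_j$, restricted to the hyperplane $x_j=\sum_{i\in I}x_i$;
\item for $a_\0^*$, the set of pairs $(x,(x,0))$;
\item for $a_\1^*$, the set of pairs $(x,(x,t))$ with $t\in\Z_2$.
\end{itemize}
By lemma \ref{lem:composition}, every nonzero word is the operator of the composite relation. Define
\[
d(L)=(\dim\ker L,\ \codim\dom L,\ \codim\im L,\ \dim\ind L).
\]

\begin{lem}
\label{lem:lower}
In any word equal to $[L]$, the numbers of operators $a_\0,a_\1,a_\0^*,a_\1^*$ are at least the respective entries of $d(L)$.
\end{lem}

\begin{proof}
Each entry of $d$ is subadditive under composition of relations. On the four relations above, $d$ takes as its values the four standard unit vectors.
\end{proof}

\begin{lem}
\label{lem:annihilations}
Let $B\subset Z\subset\Z_2^m$ and $r=\dim Z/B$.
\begin{enumerate}
\item Some composition of $\dim B$ operators $a_\0$ and $\codim Z$ operators $a_\1$ has type $(B,Z)$.
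\item For every composition $A$ of annihilations, there is a composition $s$ of creations with $As=1$.
\item If such an $A$ and a relation $L$ both have type $(B,Z)$, then $[L]=[L']A$, where $[L']$ is an injective map on $\bV^{\otimes r}$ with $\im L'=\im L$ and $\ind L'=\ind L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every line is the kernel of the relation of some $a_\0$, and every hyperplane is the domain of the relation of some $a_\1$. If $B\neq0$, begin with an $a_\0$ for a line in $B$. If $B=0$ and $Z\neq\Z_2^m$, begin with an $a_\1$ for a hyperplane containing $Z$. Replace $B$ and $Z$ by their images and use induction on $m$.

(2) Let $s$ put a $\0$ in each factor removed by an $a_\0$, and a $\1$ in each factor removed by an $a_\1$. Each annihilation then simply deletes its digit.

(3) The relation of $A$ is the graph of a surjection $Z\To\Z_2^r$ with kernel $B$. Identifying $Z/B$ with $\Z_2^r$ accordingly, $A$ is the composite of the first two maps in the definition of $[L]$. The remaining maps form $[L']$.
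\end{proof}

\subsection{Lengths of words}

\begin{prop}
\label{prop:upper}
The nonzero words $\bV^{\otimes m}\To\bV^{\otimes n}$ are exactly the operators $[L]$ of relations $L\subset\Z_2^m\oplus\Z_2^n$. If $[L]$ has rank $2^r$, then it is a word of length at most $m+n+2\lfloor(n-r)/2\rfloor$.
\end{prop}

\begin{proof}
By lemma \ref{lem:annihilations}, after $m-r$ annihilations it remains to produce an injective operator $[L']$ on $\bV^{\otimes r}$. This has the form $\xi\mapsto(\Lambda f)(\xi)\wedge y_1\wedge\cdots\wedge y_k$, where $f:\Z_2^r\To\Z_2^n$ is linear and $k=\dim\ind L'$.

Create $k$ digits $\1$, and also $n$ digits $\0$ to serve as the output factors. Remove the $r+k$ other factors by $\0$-annihilations which send their basis vectors to $f(e_1),\ldots,f(e_r),y_1,\ldots,y_k$. The result is $[L']$, and the total length is $m+n+2k$.

Exchanging $\0$ and $\1$ in every factor permutes the digital operators. It turns $[L']$, which raises exterior degree by $k$, into an injective word which raises degree by $n-r-k$. Apply the construction to this word and exchange back. In this way we may replace $k$ by $n-r-k$, and the smaller of the two is at most $\lfloor(n-r)/2\rfloor$.
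\end{proof}

\begin{prop}
\label{prop:sharp}
Let $k=\lfloor n/2\rfloor$, and let $W\subset\Z_2^n$ be spanned by $e_1+e_2,\ldots,e_{2k-1}+e_{2k}$. Every word equal to $[\Z_2^m\oplus W]$ has length at least $m+n+2k$.
\end{prop}

\begin{proof}
A creation commutes with an earlier annihilation, extended by the identity on the new factor. So we may assume that all the creations come first. After them, divide the factors into the set $O$ of those which survive, and the sets $A_0$ and $A_1$ of those removed by operators $a_\0$ and $a_\1$. Let $U$ be the coordinate subspace spanned by the input factors and the created $\1$'s.

The relation of the annihilations is the graph of a linear map $\pi$ to $\Z_2^O$, restricted to a subspace $Z$ of codimension $|A_1|$. The map $\pi$ is the identity on $\Z_2^O$ and zero on $\Z_2^{A_1}$. Moreover $Z\cap\Z_2^{A_1}=0$, since a nonzero vector supported on $A_1$ violates the equation of the last factor of its support to be removed.

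The whole word has relation $\Z_2^m\oplus W$. Hence $\pi(U\cap Z)=W$, and $U\cap Z\cap\ker\pi$ has dimension at least $m$. The latter space meets $U\cap\Z_2^{A_1}$ trivially, and both lie in $\ker\pi$. With $C=U\cap\Z_2^O$, it follows that
\[
\dim\pi(U)\leq\dim C+|A_0|-m,\qquad\dim\pi(U)\leq\dim W+|A_1|.
\]
As $C+W\subset\pi(U)$, adding these gives
\[
|A_0|+|A_1|-m\ \geq\ 2\dim(C+W)-\dim C-\dim W.
\]
Both $C$ and $W$ split along the $k$ planes $\langle e_{2i-1},e_{2i}\rangle$ and the remaining axis, if there is one. They differ in each plane, because $C$ is a coordinate subspace. So the right side is at least $k$. There are therefore at least $m+k$ annihilations, and hence at least $n+k$ creations.
\end{proof}

\section{Sutures and homology}
\label{sec:homology}

\subsection{Background}

We follow the definitions of \cite{M}; morphisms preserve orientation. Sutures $\Gamma$ on $(\Sigma,V)$ meet each boundary edge once, and cut $\Sigma$ into compact surfaces $R_\pm(\Gamma)\supset V_\pm$, whose components we call \emph{regions}. They are \emph{confining} if some region misses $\partial\Sigma$. Boundary edges are alternately \emph{incoming} and \emph{outgoing}, and each arc of $\Gamma$ joins one of each.

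Sutures are \emph{basic} for a quadrangulation if they meet each square in two arcs. A square has digit $\1$ if its negative corners are joined by a region within it, and $\0$ if its positive corners are. A \emph{vacuum} is a disc with two vertices; it has no squares, and its basic sutures are a single arc. We use the following facts from \cite[sections 6.2, 8.1, 8.2 and 8.4]{M}.
\begin{enumerate}
\item[(a)] Sutures have elements $c(\Gamma)\in\V(\Sigma,V)$. For any quadrangulation, the basic sutures give the standard basis of $\bV^{\otimes m}$.
\item[(b)] A morphism decorated with sutures $\Gamma_c$ on its complement induces the map $c(\Gamma)\mapsto c(\Gamma\cup\Gamma_c)$. It can be isotoped to an inclusion into the interior without changing this map.
\item[(c)] Sutures with a contractible component have zero element, and the elements of a bypass triple sum to zero. These two rules express every $c(\Gamma)$ in terms of basic sutures.
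\item[(d)] Nonconfining sutures on a surface without vacua are basic for some quadrangulation.
\end{enumerate}

Homology has $\Z_2$ coefficients. Put $H=H_1(\Sigma,V_-)$. The intersection pairing makes $H_1(\Sigma,V_+)$ its dual, and the negative and positive diagonals of the squares of a quadrangulation form dual bases.

Let $U_\pm(\Gamma)$ be the image of $H_1(R_\pm(\Gamma),V_\pm)$ in $H_1(\Sigma,V_\pm)$. By excision and Lefschetz duality, $H_1(\Sigma,R_-(\Gamma))\cong H^1(R_+(\Gamma),V_+)$, so that
\begin{equation}
\label{eq:perp}
U_-(\Gamma)=U_+(\Gamma)^\perp.
\end{equation}
For $v\in V_\pm$, let $\delta(v)\in H_1(\Sigma,V_\mp)$ be the sum of the two boundary edges at $v$. Its pairing with $y\in H_1(\Sigma,V_\pm)$ is the coefficient of $v$ in $\partial y$. For a set $p$ of vertices of one sign, let $\delta(p)=\sum_{v\in p}\delta(v)$.

\subsection{The relation of a decorated morphism}

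Consider an inclusion of $\Sigma$ in the interior of $\Sigma'$, with sutures $\Gamma_c$ cutting the complement into $R_\pm$. Put $H'=H_1(\Sigma',V'_-)$ and $Y=\Sigma\cup R_-$. By excision, $H_1(Y,R_-)=H$.

\begin{defn}
The \emph{relation} $L$ of the decorated morphism is the image of $H_1(Y,V'_-)$ in $H\oplus H'$. A region of $\Gamma_c$ is \emph{inner} if it misses $\partial\Sigma'$. The morphism is \emph{grounded} if every component of $\Sigma\cup R_+$ and of $\Sigma\cup R_-$ meets $\partial\Sigma'$.
\end{defn}

Thus $(x,y)\in L$ when $x$ can be completed, by a chain in $R_-$, to a representative of $y$. For a region $p$, we write $\delta(p)$ for $\delta(p\cap V)$.

\begin{lem}
\label{lem:defects}
The space $\ker L$ is spanned by the $\delta(p)$ for inner positive regions $p$, and $\dom L$ is the annihilator of the $\delta(p)$ for inner negative regions $p$. The morphism is grounded if and only if each of these two families is linearly independent. In that case
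\[
d(L)=(h_0^+,h_0^-,h_1^+,h_1^-).
\]
\end{lem}

\begin{proof}
The kernel of $H_1(Y,V'_-)\To H'$ is the image of $H_2(\Sigma',Y)$, which has the inner positive regions as a basis. The boundary of such a region $p$ maps to $\delta(p)\in H$. This gives $\ker L$. A class $x$ lies in $\dom L$ when $\partial x$ vanishes in $H_0(R_-,V'_-)$, which means that it has even weight in each inner negative region. This gives $\dom L$.

Let $\mathcal P$ be a set of inner regions of sign $\pm$. Then $\sum_{p\in\mathcal P}\delta(p)=0$ if and only if each component of $\Sigma$ has all or none of its vertices of that sign in $\mathcal P$. This says that $\mathcal P$, with the components of $\Sigma$ which it touches, is a union of components of $\Sigma\cup R_\pm$. The second assertion follows, and so do the first two entries of $d(L)$.

Suppose the morphism is grounded. As $H_0(Y,V'_-)=0$, we have
\[
H'/\im L\cong H_1(\Sigma',Y)\cong H^1(R_+,V'_+).
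\]
Finally, $\ind L$ is the image of $H_1(R_-,V'_-)$ in $H'$. This map is injective because $H_2(\Sigma',R_-)=0$.
\end{proof}

\subsection{Suture elements and SQFT maps}

\begin{prop}[cf.\ Fink \cite{F}]
\label{prop:exterior}
In any SQFT we may identify $\V(\Sigma,V)$ with $\Lambda H$ so that $c(\Gamma)$ is $\det U_-(\Gamma)$ for nonconfining $\Gamma$, and zero for confining $\Gamma$. A decorated morphism then induces $[L]$ if it is grounded, and zero otherwise.
\end{prop}

\begin{proof}
Let $c'(\Gamma)\in\Lambda H$ be given by the stated formula. We first show that $c'(\Gamma\cup\Gamma_c)$ is $[L]c'(\Gamma)$ for a grounded morphism, and zero for any other. This is clear if $\Gamma$ is confining. So let $\Gamma$ be nonconfining, and put $U=U_-(\Gamma)$.

Let $\mathcal P$ be a nonempty set of inner positive regions. By \eqref{eq:perp}, the sum $\sum_{p\in\mathcal P}\delta(p)$ lies in $U$ if and only if each positive region of $\Gamma$ has all or none of its vertices in $\mathcal P$. Such a $\mathcal P$ exists precisely when some positive region of $\Gamma\cup\Gamma_c$ misses $\partial\Sigma'$. So there is no such region if and only if the positive $\delta(p)$ are independent and $U\cap\ker L=0$.

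In the same way, no negative region misses $\partial\Sigma'$ if and only if the negative $\delta(p)$ are independent and $U^\perp\cap(\dom L)^\perp=0$, that is, $U+\dom L=H$. Since $U_-(\Gamma\cup\Gamma_c)=L(U)$, our claim follows from \eqref{eq:det} and lemma \ref{lem:defects}.

On a hexagon, $c'$ takes a bypass triple to the three nonzero vectors of $H\cong\Z_2^2$, and these sum to zero. Every bypass triple is the image of this one under a decorated morphism. Hence $c'$ obeys both rules of fact (c). On basic sutures, $c'$ is the product of the negative diagonals of the squares with digit $\1$, and these products are a basis of $\Lambda H$. By fact (c), the isomorphism which matches $c$ and $c'$ on this basis matches them on all sutures. The last assertion now follows from fact (b).
\end{proof}

\section{Shortest factorisations}
\label{sec:shortest}

\subsection{Morphisms without inner regions}

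When every region reaches the boundary, the squares of the source can be stretched until they form part of a quadrangulation of the target.

\begin{lem}
\label{lem:stretch}
Suppose a decorated morphism from a disjoint union of squares to $(\Sigma',V')$ has no inner region. Then, for some quadrangulation of $(\Sigma',V')$, its map is a composition of creations.
\end{lem}

\begin{proof}
In each region which contains corners of squares, choose a vertex $v\in V'$. Choose also an embedded tree in the region whose leaves are $v$ and these corners, and which otherwise avoids the boundary of the region. Running parallel to the tree, we obtain arcs from the corners to $v$ which are disjoint except at $v$. Drag each corner along its arc, extending its square by a thin finger. No suture is touched, so the result is a decorated morphism with the same map. It sends every corner into $V'$.

The complement is now an occupied surface \cite[section 3.2]{M} with all its vertices in $V'$. Its sutures are nonconfining, since each region is either an old region or lies alongside a finger. A vacuum component therefore carries a single arc. Unless it is a whole component of $\Sigma'$, we remove it by pushing an adjacent square across it. By fact (d), the other components have quadrangulations for which their sutures are basic.

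These squares and the stretched squares together quadrangulate $(\Sigma',V')$. Any basic sutures on the source extend to basic sutures on the target, with fixed digits on the additional squares.
\end{proof}

\subsection{The structure theorem}

\begin{prop}
\label{prop:normal}
Let $\D\neq0$ be the map of a decorated morphism, and fix a quadrangulation of the source. Let $A$ be any composition of annihilations of the same type as $\D$. Then, for some quadrangulation of the target, $\D$ equals $A$ followed by $h_1^+$ $\0$-creations and $h_1^-$ $\1$-creations.
\end{prop}

\begin{proof}
We have $\D=[L]$ by proposition \ref{prop:exterior}. Lemma \ref{lem:annihilations} gives $\D=[L']A$ with $[L']$ injective, and a composition $s:\bV^{\otimes r}\To\bV^{\otimes m}$ of creations with $As=1$. Hence $[L']=\D s$.

Now $s$ is induced by including $r$ of the squares into $\Sigma$, with basic sutures on the rest. So $[L']$ is the map of a decorated morphism from $r$ disjoint squares to $(\Sigma',V')$. As it is injective, lemma \ref{lem:defects} shows that this morphism has no inner region. By lemma \ref{lem:stretch}, $[L']$ is a composition of creations for some quadrangulation. The numbers of $\0$- and $\1$-creations are $\codim\im L'=h_1^+$ and $\dim\ind L'=h_1^-$.
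\end{proof}

\begin{proof}[Proof of theorem \ref{thm:shortest}]
By proposition \ref{prop:exterior} and lemma \ref{lem:defects}, $\D=[L]$ with $d(L)=(h_0^+,h_0^-,h_1^+,h_1^-)$. Lemma \ref{lem:annihilations}(1) and proposition \ref{prop:normal} give the factorisation. Since $d(L)$ does not depend on any quadrangulation, lemma \ref{lem:lower} gives the lower bounds.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:worst}]
The upper bound follows from propositions \ref{prop:exterior} and \ref{prop:upper}. It remains to realise the operator of proposition \ref{prop:sharp}.

Place a disc with $2m+2$ vertices inside a vacuum. Cut off $m$ of its positive vertices by small sutures, and join the remaining two edges to the outer boundary. This morphism has relation $\Z_2^m\oplus0$.

Next take $\lfloor n/2\rfloor$ quadrangulated hexagons, each carrying the sutures with element $e_1+e_2$. If $n$ is odd, take also a square with digit $\0$. Glue these in a row to form a sutured disc, or take the vacuum if $n=0$. Include the first vacuum as a small disc around a point of a suture. The composite morphism induces $[\Z_2^m\oplus W]$.
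\end{proof}

\section{Classification of SQFT maps}
\label{sec:classification}

\subsection{Closing the target}

Let $\Sigma'$ be connected. Attach a connected planar surface $Q$ along the whole of $\partial\Sigma'$, to form a closed oriented surface $S$. With the vertices $V'$, it is an occupied surface. We treat $Q$ as a further part of the source, and put
\[
X=\Sigma\sqcup Q,\qquad E=H\oplus H_1(Q,V'_-),\qquad J=H_1(Q)\subset E.
\]
Since $Q$ and $\Sigma'$ are connected, the inclusion maps $\iota:J\To H_1(S)$ and $H_1(\Sigma')\To H_1(S)$ are injective. The second has image $(\iota J)^\perp$.

Any relation $L\subset H\oplus H'$ gives a relation from $E$ to $H_1(S)$, namely
\[
\hat L=\bigl\{((x,q),[y+q]):(x,y)\in L,\ q\in H_1(Q,V'_-),\ \partial q=\partial y\bigr\}.
\]
Every $y$ admits such a $q$, and $y$ can be recovered from $q$ and $[y+q]$. So $\hat L$ determines $L$.

\begin{defn}
A \emph{marked relation} is a relation $M$ from $E$ to a symplectic space, together with an injective linear map $\iota$ from $J$ to that space, such that
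\begin{equation}
\label{eq:marked}
(z,\iota z)\in M\quad\text{and}\quad\iota z\cdot u=z\cdot q\qquad\text{for all }z\in J\text{ and }((x,q),u)\in M.
\end{equation}
\end{defn}

Here $z\cdot q$ is the intersection number in $Q$. Every $\hat L$ is a marked relation.

For any relation $M$ to a symplectic space, let $Z^0$ be the set of $x$ such that $(x,u)\in M$ for some $u$ orthogonal to $\ind M$. For two such pairs put $\omega(x,x')=u\cdot u'$. This is well defined, because $u$ and $u'$ are determined up to $\ind M$.

\begin{defn}
The \emph{shadow} of $M$ is $(\ker M,\dom M,Z^0,\omega)$. We put
\[
\nu(M)=\dim\bigl(\ind M\cap(\im M)^\perp\bigr),
\]
and let $\rho(M)$ be the rank of the symplectic form on $\ind M$.
\end{defn}

\subsection{Wirings}

In this subsection $X$ may be any nonempty occupied surface, and $E$ is its first homology relative to the negative vertices.

\begin{defn}
A \emph{wiring} $w$ of $X$ is a bijection between its incoming and outgoing boundary edges, together with a partition of the vertices of each sign into \emph{blocks}, such that:
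\begin{enumerate}
\item paired edges have their positive endpoints in one block, and their negative endpoints in one block;
\item for either sign, $X$ becomes connected when each block of that sign is identified to a point.
\end{enumerate}
\end{defn}

Gluing paired edges, respecting signs, produces a closed oriented surface $S_w$. Let $s_w$ be its number of components.

\begin{defn}
The \emph{shadow} of $w$ is $(B_w,Z_w,Z_w^0,\omega_w)$, where
\begin{itemize}
\item $B_w\subset E$ is spanned by the $\delta(p)$ for positive blocks $p$;
\item $Z_w\subset E$ consists of the classes whose boundary has even weight in each negative block;
\item $Z_w^0\subset E$ consists of the classes which become cycles in $S_w$;
\item $\omega_w$ is the pullback to $Z_w^0$ of the intersection form of $S_w$.
\end{itemize}
\end{defn}

A \emph{closure} of $X$ is an embedding in a closed oriented surface $\tilde S$, with sutures $\Gamma_c$ on the complement, such that $X\cup R_+$ and $X\cup R_-$ are both connected. Its relation is the image of $H_1(X\cup R_-)$ in $E\oplus H_1(\tilde S)$. It has a wiring, in which the arcs of $\Gamma_c$ pair the edges and the regions give the blocks.

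Every wiring arises in this way. Join the middles of each two paired edges by a band, whose core is a suture. This gives a surface $N_w$, which is $S_w$ with a disc removed around each vertex. The vertices on each boundary circle of $N_w$ lie in a single block. For each block, attach a connected planar surface along all its circles. We call the result the \emph{planar closure} of $w$.

\begin{lem}
\label{lem:closure}
Suppose a closure has relation $M$, wiring $w$, and $k$ closed sutures. Then $M$ and $w$ have the same shadow, and $\nu(M)=s_w+k-1$. The spaces $\ind M$ and $(\im M)^\perp$ are the isomorphic images of $H_1(R_-)$ and $H_1(R_+)$ respectively.
\end{lem}

\begin{proof}
We use two standard facts about a proper compact subsurface $F$ of the closed connected surface $\tilde S$. First, the images of the first homology of $F$ and of its complement are orthogonal complements in $H_1(\tilde S)$. Second, the kernel of $H_1(F)\To H_1(\tilde S)$ has dimension one less than the number of components of the complement.

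The last assertion follows at once. Hence $\nu(M)$ is the dimension of the kernel of $H_1(R_-)\oplus H_1(R_+)\To H_1(\tilde S)$. Shrink $R_+$ and $R_-$ slightly, so that they are disjoint. Their complement is then a neighbourhood of $X\cup\Gamma_c$, which consists of $N_w$ and $k$ annuli. This gives $\nu(M)=s_w+k-1$.

The equalities $\ker M=B_w$ and $\dom M=Z_w$ are proved as in lemma \ref{lem:defects}. By Lefschetz duality, a class in $H_1(X\cup R_-)$ is orthogonal to $H_1(R_-)$ if and only if it vanishes in
\[
H_1(R_-,\partial R_-)=H_1(X\cup R_-,X\cup\Gamma_c).
\]
This means that it comes from $H_1(X\cup\Gamma_c)$, that is, from $N_w$ and the annuli. The annuli contribute nothing to $E$ or to intersection numbers. The cycles of $N_w$ map onto $Z_w^0$, since a cycle in $S_w$ can be pushed off the negative vertices without changing its class in $E$. Their intersection numbers are the same in $N_w$, $S_w$ and $\tilde S$. So $Z^0=Z_w^0$ and $\omega=\omega_w$.
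\end{proof}

\subsection{Two symplectic lemmas}

We return to $X=\Sigma\sqcup Q$. The first lemma says that our invariants determine a marked relation up to isometry. The second says that the isometry is geometric.

\begin{lem}
\label{lem:isometry}
Let $(\tilde M,\tilde\iota)$ and $(M,\iota)$ be marked relations with the same shadow $(B,Z,Z^0,\omega)$, the same $\nu$ and the same $\rho$. Then there is an isometry $g$ of $\im\tilde M$ onto $\im M$ with $(1\oplus g)\tilde M=M$ and $g\tilde\iota=\iota$.
\end{lem}

\begin{proof}
Pull the symplectic form back to $M$, and regard $W=\ind M$ as a subspace of $M$. Write $W=W_0\oplus W_1$, where $W_0$ is the radical of $W$, so that $W_1$ is nondegenerate of dimension $\rho$. Let $M_1$ be the orthogonal complement of $W_1$ in $M$. Then $M=W_1\oplus M_1$, and $M_1$ projects onto $Z$ with kernel $W_0$.

Pairing $W_0$ with $M_1$ gives a map $f:W_0\To Z^*$. Its kernel has dimension $\nu$, and its image is the annihilator of $Z^0$. Make the same constructions for $\tilde M$.

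By \eqref{eq:marked}, each $(z,\iota z)$ is orthogonal to $W$. So it lies in $M_1$, and $J\subset Z^0$. Write $J=(J\cap B)\oplus J_1$. For $z\in J\cap B$ we have $\iota z\in W_0$, and \eqref{eq:marked} shows that $f(\iota z)=\tilde f(\tilde\iota z)$. As $\iota$ and $\tilde\iota$ are injective, by extending bases we find an isomorphism $\tilde W_0\To W_0$ which carries $\tilde f$ to $f$, and $\tilde\iota z$ to $\iota z$ for $z\in J\cap B$.

Choose a linear section $\sigma:Z\To M_1$ with $\sigma(b)=(b,0)$ for $b\in B$ and $\sigma(z)=(z,\iota z)$ for $z\in J_1$. Choose $\tilde\sigma$ likewise. These pull back the forms to two alternating forms on $Z$. Their difference vanishes on $Z^0\times Z^0$, since both restrict to $\omega$. It also has $B+J_1$ in its radical, by \eqref{eq:marked}. So the difference can be written $\sum_j\lambda_j\wedge\mu_j$, where the $\lambda_j\in Z^*$ vanish on $Z^0$ and the $\mu_j\in Z^*$ vanish on $B+J_1$.

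Choose $t_j\in W_0$ with $f(t_j)=\lambda_j$, and replace $\sigma$ by $x\mapsto\sigma(x)+\sum_j\mu_j(x)t_j$. The two forms on $Z$ now agree, and $\sigma$ is unchanged on $B+J_1$.

Define $\theta:\tilde M\To M$ by any isometry $\tilde W_1\To W_1$, the chosen isomorphism $\tilde W_0\To W_0$, and $\tilde\sigma(x)\mapsto\sigma(x)$. It preserves the forms and commutes with projection to $E$. It also sends $(z,\tilde\iota z)$ to $(z,\iota z)$ for every $z\in J$. Finally it is the identity on $B\oplus0$, so it descends to the required isometry of the images.
\end{proof}

\begin{lem}
\label{lem:twists}
Every isometry $g$ of $H_1(S)$ which fixes $\iota J$ pointwise is induced by a homeomorphism of $S$ which is the identity on $Q$.
\end{lem}

\begin{proof}
Identify $J$ with the isotropic subspace $\iota J$. Each $v\in J^\perp=H_1(\Sigma')$ is represented by an embedded multicurve in $\Sigma'$, and hence, after banding its components together, by a simple closed curve. The Dehn twist about this curve induces the transvection $T_v(u)=u+(u\cdot v)v$. We show that $g$ is a product of such transvections.

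Symplectic groups are generated by transvections \cite{T}, so we may assume that $g$ acts trivially on $J^\perp/J$. On $J^\perp$, it is then a product of maps $u\mapsto u+(u\cdot v)z$ with $v\in J^\perp$ and $z\in J$. Such a map is the restriction of $T_vT_{v+z}$. So we may assume that $g$ fixes $J^\perp$ pointwise.

Now $g-1$ is a map from $H_1(S)/J^\perp=J^*$ to $J$. As $g$ is an isometry, this is a symmetric tensor in $J\otimes J$. It is therefore a sum of tensors $z\otimes z$, and $g$ is the product of the corresponding $T_z$.
\end{proof}

\subsection{The classification}

For a wiring $w$ of $X=\Sigma\sqcup Q$, let $c_w$ be the number of components of the space obtained from $\Sigma\sqcup\partial Q$ by identifying each block, of either sign, to a point. This is the number of components of the complement of $Q$ in the planar closure.

\begin{defn}
A relation $L\subset H\oplus H'$ is \emph{compatible} with a wiring $w$ of $\Sigma\sqcup Q$ if $\hat L$ and $w$ have the same shadow, and
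\[
\nu(\hat L)\geq s_w+c_w-2.
\]
\end{defn}

\begin{proof}[Proof of theorem \ref{thm:classification}]
Suppose a decorated morphism induces a nonzero map. By proposition \ref{prop:exterior}, it is grounded and the map is $[L]$. Adding $Q$ gives a closure of $X$ in $S$ whose relation is $\hat L$. Let $w$ be its wiring. Cutting the connected surface $\Sigma'$ along the closed sutures leaves $c_w$ components, so there are at least $c_w-1$ closed sutures. By lemma \ref{lem:closure}, $L$ is compatible with $w$.

Conversely, let $L$ be compatible with $w$. Start from the planar closure of $w$, and modify it in two steps, neither of which changes the wiring.
\begin{enumerate}
\item Remove a small disc from a positive region and another from a negative region, and glue the two circles to form a closed suture. Do this $\nu(\hat L)-s_w+1$ times. This number is at least $c_w-1$, so we can arrange that the complement of $Q$ becomes connected.
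\item Add $\rho(\hat L)/2$ handles to a negative region.
\end{enumerate}
Let $\tilde M$ be the relation of the resulting closure $\tilde S$. As the complement of $Q$ is connected, the inclusion map $\tilde\iota:J\To H_1(\tilde S)$ is injective, so $\tilde M$ is a marked relation. By lemma \ref{lem:closure}, it has the same shadow, $\nu$ and $\rho$ as $\hat L$. Lemma \ref{lem:isometry} gives an isometry $g:\im\tilde M\To\im\hat L$ which carries $\tilde M$ to $\hat L$ and $\tilde\iota$ to $\iota$.

We next check that $\tilde S$ does not have too large a genus. Its positive regions are still planar, so $(\im\tilde M)^\perp$ is isotropic, and hence equals the radical of $\im\tilde M$. Under $g$, this radical maps into $(\im\hat L)^\perp$. Therefore
\[
\dim H_1(\tilde S)=\dim\im\tilde M+\dim(\im\tilde M)^\perp\leq\dim\im\hat L+\dim(\im\hat L)^\perp=\dim H_1(S).
\]
Add handles to a positive region until $\tilde S$ and $S$ have the same genus. This enlarges $H_1(\tilde S)$ without changing $\tilde M$. The complements of $Q$ in the two surfaces are now connected, with the same genus and boundary. So we may identify $\tilde S$ with $S$ by a homeomorphism which is the identity on $Q$.

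By Witt's theorem \cite{T}, an isometry between subspaces of a symplectic space extends to the whole space. So $g$ extends to an isometry of $H_1(S)$ which fixes $\iota J$. Apply the homeomorphism given by lemma \ref{lem:twists}, and then remove $Q$. We obtain a grounded decorated morphism $(\Sigma,V)\To(\Sigma',V')$ whose relation $L_1$ satisfies $\hat L_1=\hat L$. Hence $L_1=L$, and the morphism induces $[L]$.
\end{proof}

\section{Recognising SQFT maps}
\label{sec:recognition}

\subsection{Annihilations and dual graphs}
\label{sec:graphs}

We now let the surfaces vary. Gluing squares together to form a quadrangulated surface induces the identity of $\bV^{\otimes m}$. So every SQFT map is induced by a morphism whose source is a disjoint union of squares. For the same reason we may glue the components of the target together along boundary edges, and assume that it is connected.

A directed graph with edges $1,\ldots,m$ has an integer \emph{incidence matrix}, whose $i$th column is the head of edge $i$ minus its tail. Reduced mod $2$, this matrix has as its kernel the \emph{cycle space} of the graph, and as its row space the \emph{cut space}.

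\begin{thm}
\label{thm:graphs}
Let $A$ be a composition of annihilations on $\bV^{\otimes m}$, of type $(B,Z)$. The following are equivalent.
\begin{enumerate}
\item $A$ followed by some creations is an SQFT map.
\item There are directed graphs $G_\pm$ with edges $1,\ldots,m$ and incidence matrices $P_\pm$, such that $Z$ is the cycle space of $G_-$, $B$ is the cut space of $G_+$, and $P_-P_+^T=0$ over $\Z$.
\item $A$ followed by $2m$ creations of each kind is an SQFT map.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $m\geq1$. Take $m$ squares, and in each one orient the two diagonals so that the negative one crosses the positive one positively. If we label the corners of sign $\pm$, the diagonals of that sign become the edges of a directed graph $G_\pm$ on the labels. The outgoing sides of a square join head to head and tail to tail, and the incoming sides join a head to a tail. So the $(p,q)$ entry of $P_-P_+^T$ is the number of outgoing sides with endpoints labelled $p$ and $q$, minus the number of incoming ones.

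$(1)\Rightarrow(2)$. Take a morphism from $m$ squares which induces the map; it has type $(B,Z)$. Label each corner by its region, using one common label for all the regions of each sign which are not inner. By lemma \ref{lem:defects}, $Z$ and $B$ are the required cycle and cut spaces. If $p$ or $q$ is inner, the sutures pair the incoming sides labelled $p,q$ with the outgoing ones, so the $(p,q)$ entry vanishes. The remaining entry vanishes because the rows of an incidence matrix sum to zero.

$(2)\Rightarrow(3)$. In each graph, identify one vertex from every component. This preserves the cycle space, the cut space and the equation $P_-P_+^T=0$, so we may assume both graphs are connected. Label the corners of the squares accordingly. The equation lets us pair incoming and outgoing sides with equal labels, which gives a wiring whose blocks are the vertices of $G_\pm$.

Take its planar closure, and remove a small disc around a point of a suture. The result is a grounded morphism to a surface with two vertices, and it has type $(B,Z)$ by lemma \ref{lem:defects}. The regions of each sign are planar, with at most $2m$ boundary circles in total, so $h_1^\pm\leq2m$. By proposition \ref{prop:normal}, $A$ followed by at most $2m$ creations of each kind is an SQFT map. We obtain the remaining creations by adding disjoint squares to the target.

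The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

The Fano map of the introduction has type $(Z,Z)$, where $Z\subset\Z_2^7$ is the Hamming code, of codimension $3$ and minimum weight $3$. A graph with this cycle space would have seven edges, no loops or parallel edges, and spanning forests with three edges. No such graph exists. So this word is not an SQFT map, even when followed by creations.

\subsection{Complexity}

The difficulty in theorem \ref{thm:graphs}(2) lies in directing the edges. The choice of the underlying graphs does not matter, for the following reason.

\begin{lem}
\label{lem:signs}
If two incidence matrices have the same row space mod $2$, then their rational row spaces differ only by changing the signs of some coordinates.
\end{lem}

\begin{proof}
Incidence matrices are totally unimodular, so a set of columns is independent over $\mathbb Q$ if and only if it is independent mod $2$. By pivoting and discarding zero rows, we can thus reduce both matrices to totally unimodular matrices which are the identity on the same columns. These are congruent mod $2$. A theorem of Camion \cite[section 10.1]{O} says that two totally unimodular matrices which are congruent mod $2$ differ only by changing the signs of rows and columns.
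\end{proof}

\begin{proof}[Proof of theorem \ref{thm:NP}]
The input is a word, with its tensor factors listed explicitly. By lemma \ref{lem:composition} we can compute its relation, or find that it is zero, in polynomial time. The zero map is an SQFT map, since we may add a contractible suture to any morphism.

For a nonzero word, take $\Sigma$ to be $m$ disjoint squares. A certificate consists of a connected occupied surface $\Sigma'$ glued from $n$ squares (the vacuum if $n=0$), together with a wiring of $\Sigma\sqcup Q$. This has polynomial size, and compatibility can be checked by linear algebra. By theorem \ref{thm:classification}, the problem is in NP.

For hardness we use \emph{set splitting}, which is NP-complete \cite[problem SP4]{GJ}. We are given a family of sets $C$, each with two or three elements. We must assign signs to the elements so that every $C$ receives both signs.

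Take a free abelian group with a basis vector $u_C$ for each set $C$, and a basis vector $u_o$ for each incidence $o=(x,C)$ with $x\in C$. Order the incidences of each element $x$ linearly. Form the following list of rank one tensors:
\begin{itemize}
\item $(u_C-u_o)\otimes(u_C-u_o)$, for each incidence $o=(x,C)$;
\item $u_o\otimes(u_{o'}-u_o)$ and $(u_{C'}-u_o)\otimes u_{o'}$, whenever $o'=(x,C')$ is the successor of $o=(x,C)$;
\item $u_\alpha\otimes u_\beta$, for each position $(\alpha,\beta)$ at which the sum of the preceding tensors has an odd entry.
\end{itemize}

We claim that the tensors can be given signs so that they sum to zero if and only if the family can be split. For $o$ with successor $o'$, exactly two tensors contribute at each of the positions $(o,o)$, $(o,o')$ and $(C',o')$, and they do so with opposite coefficients. These positions therefore require exactly that all tensors of the first two kinds which belong to one element $x$ have a common sign. The position $(C,C)$ requires the signs of the elements of $C$ to sum to $0$ if $|C|=2$, and to $\pm1$ if $|C|=3$; that is, it requires $C$ to be split. Every other position which occurs at all involves one tensor of the first kind and one of the third, and so imposes no condition. This proves the claim.

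Let $m$ be the length of the list. Let $P_-$ and $P_+$ have the left and right factors of the tensors as their columns, with one row appended to each so that the columns sum to zero. These are incidence matrices, and $P_-P_+^T\equiv0$ mod $2$. By the claim, the family can be split if and only if $P_-\epsilon P_+^T=0$ for some diagonal matrix $\epsilon$ of signs.

Let $Z$ be the kernel of $P_-$ and $B$ the row space of $P_+$, both mod $2$, so that $B\subset Z$. Lemma \ref{lem:annihilations} constructs a composition $A$ of annihilations of type $(B,Z)$ in polynomial time. If $\epsilon$ exists, then $P_-\epsilon$ and $P_+$ satisfy condition (2) of theorem \ref{thm:graphs}. Conversely, if any pair of graphs satisfies that condition, then $\epsilon$ exists by lemma \ref{lem:signs}. So $A$ followed by $2m$ creations of each kind is an SQFT map if and only if the family can be split.
\end{proof}

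\end{document}
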